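\documentclass[10pt]{article}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{THEOREM}
\newtheorem*{thm*}{THEOREM}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\HP}{\mathbb R^2_+}
\newcommand{\GC}{G_{\mathbb C}}
\newcommand{\KC}{K_{\mathbb C}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\iT}{^{-\mathsf T}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\al}{\alpha}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}
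\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Vesture and Density of Solitons for\\ Harmonic Maps into Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the vesture (dressing) method for axially symmetric harmonic maps works for every Riemannian symmetric space of noncompact type, and that the maps it produces from any one seed approximate every other solution on compact sets. We then determine the solitons that are regular everywhere off the axis: they are exactly the harmonic maps whose gradient is $O(1/\rho)$ and which have finitely many rods, all of integral slope. Every such rod structure occurs. Finally, we prove a global solitonic form of Geroch's conjecture. Every axially symmetric harmonic map defined off the axis, however singular along the axis or at infinity, is a locally uniform limit of dressed constant maps which are themselves regular everywhere off the axis.
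\end{abstract}

\section{Introduction}

In the presence of enough commuting symmetries, several field equations of gravitation reduce to one geometric problem: to find an axially symmetric harmonic map from $\R^3$, with an axis removed, into a symmetric space $G/K$ of noncompact type. The target is the real hyperbolic plane for the vacuum equations and the complex hyperbolic plane for the Einstein--Maxwell equations \cite{Wei}. It is $SL(3,\R)/SO(3)$ for five-dimensional vacuum gravity \cite{KWY} and $G_{2(2)}/SO(4)$ for minimal supergravity \cite{AKK}. The problem is \emph{integrable}, being the compatibility condition of a linear system with a spectral parameter \cite{BZ,EGK,BM}. \emph{Vesture}, or \emph{dressing}, produces new maps from a known ``seed'' by multiplying the solutions of this linear system by a matrix that is rational in the parameter.

Beheshti and Tahvildar-Zadeh \cite{BT} formulated the method for symmetric spaces. Their main theorem states that new maps can be generated from any seed, provided that the two involutions defining $G/K$ are given by conjugation with the same element. This excludes, for example, $SL(n,\R)$ with $n\ge3$. They use simple non-real poles with residues of rank one, and solve the resulting algebraic system near infinity under a diagonal dominance condition. The maps so obtained generally have singularities off the axis. It is natural to ask whether the hypothesis on $G$ is needed, which of the maps produced are free of such singularities, and how much of the solution space the method reaches. In rough terms our answers are these.

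\begin{thm*}
Let $G$ be any real semisimple Lie group and $G/K$ its Riemannian symmetric space. The following hold for axially symmetric harmonic maps into $G/K$.
\begin{enumerate}
\item Every seed can be dressed, with real or complex poles of any order. On a simply connected domain, the vestures of any one seed approximate every harmonic map on every compact subset. One prescribed real pole suffices.
\item A harmonic map defined everywhere off the axis is a soliton if and only if its gradient is $O(1/\rho)$ and it has finitely many rods, all of integral slope. Every such rod structure occurs.
\item Every harmonic map defined everywhere off the axis is a locally uniform limit of vestures of constant maps that are regular everywhere off the axis.
\end{enumerate}
\end{thm*}
\noindent The three parts are made precise in Theorems \ref{thm:alg} and \ref{thm:seed}, in Theorem \ref{thm:sol} with Corollary \ref{cor:bij}, and in Theorem \ref{thm:main}.

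Parts 1 and 3 are related to Geroch's conjecture \cite{Ger} that an infinite-dimensional group acts transitively on local solutions. Hauser and Ernst proved this for the vacuum equations near a regular point of the axis \cite{HE81}, and later proved a version for the hyperbolic Ernst equation \cite{HE01}. Their transformations are not rational in general. We prove density rather than transitivity, but we use only rational transformations, allow every target, and assume nothing at the axis. In part 3 the approximating maps are moreover globally regular. This is the main difficulty, because a rational dressing may break down along curves in the half-plane \cite{CC}. We know of no earlier result of this kind, even for the hyperbolic plane.

The closest predecessors of part 2 concern toric gravitational instantons, where the target is the hyperbolic plane. Andersson, Dahl and Nilsson \cite{ADN} proved that the maps constructed by Li and Sun \cite{LS} are solitons. Dunajski, Mason and Tod \cite{DMT} proved that ALE and ALF toric instantons have rational patching matrices. Both papers give explicit formulas, which we do not attempt. For black holes, rationality of the data on the axis was derived from regularity and asymptotic flatness in \cite{Var,Hen,LT}. Part 2 treats all targets and all integral slopes, prescribes no asymptotic form at the corners or at infinity, and includes the converse.

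Our methods are as follows. Part 1 rests on a Runge theorem for a twisted loop group. For part 2 we use the relation between our equation and the self-dual Yang--Mills equation \cite{Wit,WM}. It turns a rod of integral slope into a removable singularity, and this forces the monodromy of the linear system to be rational. Part 3 is proved variationally. We place many rods with large slopes of alternating sign on the axis. Outside a given disc they create alternating ``insulating'' and ``conducting'' sectors, and the conducting sectors carry prescribed values from the axis to the boundary of the disc. Part 2 then identifies the resulting maps as solitons.

Section 2 collects background and constructs maps with given rods. Sections 3, 4 and 5 prove the three parts in turn. Section 6 contains applications and an open question.

\section{Harmonic Maps into Symmetric Spaces of Noncompact Type}

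\subsection{The target}\label{sec:target}
The space $X=G/K$ depends only on the noncompact simple factors of the Lie algebra $\fg$. We may therefore assume that $\fg$ has no compact factor, and that $G$ is the connected group of real points of a simply connected complex group $\GC$. By \cite{Mos} we can realize $\GC$ as an algebraic subgroup of $SL(n,\C)$, stable under transposition and complex conjugation, with $G=\GC\cap SL(n,\R)$. Matrices with values in $\GC$ can be pushed forward to any other representation. The group $\KC=\GC\cap O(n,\C)$ is connected \cite{Ste}.

Write $\fg=\fk\oplus\fp$ for the splitting into skew and symmetric matrices, so that $[\fp,\fp]=\fk$. We identify $X$ with the set $\exp\fp=\{gg\T:g\in G\}$ of positive definite elements of $G$, with metric $|dq|^2=\frac14\tr(q^{-1}dq)^2$. It is totally geodesic in the space of all positive definite matrices. For its geometry we refer to \cite{Ebe}.

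Let $G=NAK$ be an Iwasawa decomposition, let $\fa$ be the Lie algebra of $A$, and let $\al$ run over the positive restricted roots. Each point of $X$ is uniquely $q=\nu e^{2t}\nu\T$ with $\nu\in N$ and $t\in\fa$. We write $q=(\nu,t)$. Then
\begin{equation}\label{iwa}
|dq|^2=|dt|^2+\cE(\nu,t),\qquad \cE(\nu,t)=\tfrac12\sum_\al e^{-2\al(t)}\,|(\nu^{-1}d\nu)_\al|^2,
\end{equation}
and the sets $\nu=\mathrm{const}$ are flats. We scale root vectors $Y\in\fg_\al$ so that $Y,[Y,Y\T],Y\T$ is a standard $\mathfrak{sl}_2$-triple. The elements $Y+Y\T$ and $[Y,Y\T]$ span $\fp$.

\subsection{Harmonic maps}
Points of the half-plane $\HP$ are written $x=(\rho,z)$ or $\zeta=z+i\rho$, and $d_h$ is the hyperbolic distance. Subsets of $\HP$ and maps on it are identified with axially symmetric subsets and maps in $\R^3$. The harmonic map equation is
\begin{equation}\label{hm}
\p_\rho(\rho\,q_\rho q^{-1})+\p_z(\rho\,q_zq^{-1})=0 .
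\end{equation}
Let $\tau$ denote the tension field. We use the following standard facts about maps from domains of $\R^3$ into $X$ \cite{Ham,SY,Che,Mor}.
\begin{itemize}
\item[(H1)] The energy is convex along geodesic homotopies. The Dirichlet problem on a smooth bounded domain has a unique solution. It minimizes the energy, and is axially symmetric if the data are.
\item[(H2)] $\Delta\,d(f,g)\ge-|\tau(f)|-|\tau(g)|$ in the weak sense.
\item[(H3)] A harmonic map $f$ is real-analytic, $|df|^2$ is subharmonic, and for each $o\in X$ one has $|df|(x)\le CR^{-1}\sup_{B_R(x)}d(f,o)$. Locally bounded families of harmonic maps are precompact in $C^\infty_{\rm loc}$.
\end{itemize}
We also use that a submanifold of codimension two has zero capacity. In particular, subharmonic functions that are locally bounded above extend across it.

Suppose that $m=Fe^{2u}F\T$, where $F$ is $G$-valued and $u$ is a harmonic function with values in an abelian subspace of $\fp$. The frame $Fe^u$ has Maurer--Cartan form $\omega=du+\beta$, with $\beta=e^{-u}F^{-1}dF\,e^u$. In this frame $\tau(m)=\dv\omega_\fp+\sum_i[\omega_\fk(e_i),\omega_\fp(e_i)]$. Hence
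\begin{equation}\label{tension}
|dm|\le|du|+|\beta|,\qquad|\tau(m)|\le C\big(|\dv\beta|+|\beta||du|+|\beta|^2\big).
\end{equation}

\subsection{Rod structures}
\begin{defn}
A map $q:\HP\to X$ is \emph{tame} if $\rho|dq|$ is bounded. An open interval of the axis is a \emph{rod of slope} $H\in\fp$ if $d(q,\rho^{2H})$ is bounded near each of its points. The map has a \emph{rod structure} if finitely many points $a_j$, the \emph{corners}, divide the axis into rods. The rod structure is then the resulting step function $H:\R\to\fp$. It is \emph{integral} (\emph{even}) if all the eigenvalues of all the slopes are integers (even integers).
\end{defn}
The slope is unique, since distinct geodesics issuing from $I$ diverge. For $g\in G$ and $B\in\fp$, the geodesic $g\rho^{2B}g\T$ stays, as $\rho\to0$, at bounded distance from $\rho^{2H}$ for some $H$ that is $K$-conjugate to $B$.

The next two results follow Weinstein's method \cite{Wei}, which was applied to particular targets in \cite{KWY,AKK,LS}.

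\begin{lem}\label{lem:model}
Let $m:\HP\to X$ be smooth and tame, and let $|\tau(m)|$ be bounded and have bounded support. Consider the harmonic maps with the boundary values of $m$ on a sequence of round discs exhausting $\HP$. A subsequence converges to a tame harmonic map $q$, and $d(q,m)$ is bounded and tends to zero at infinity.
\end{lem}
\begin{proof}
By (H2), the distance from each of these maps to $m$ is at most the Newtonian potential of $|\tau(m)|$. This potential is bounded and tends to zero at infinity. Now (H3) gives a limit $q$. Applied on balls of radius $\rho/2$, it also shows that $q$ is tame.
\end{proof}

\begin{prop}\label{prop:rods}
Every step function $H:\R\to\fp$ with finitely many steps is the rod structure of a tame harmonic map. If $H$ has compact support and $o\in X$, then exactly one such map tends to $o$ at infinity.
\end{prop}
\begin{proof}
Put $R_j=|\zeta-a_j|$. Any two points at infinity of $X$ lie in the boundary of a common flat. So there are $g\in G$ and $B^\pm\in\fa$ such that the tame harmonic map
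\[
g\,(R_j+z-a_j)^{B^-}(R_j-z+a_j)^{B^+}g\T
\]
has the prescribed slopes on the two sides of $a_j$. Let $m$ be this map near $a_j$. Near infinity use a map of the same form having the two outermost slopes, or the constant $o$ if $H$ has compact support.

On a rod of slope $H$, let $P$ be the identity component of the parabolic group of those $g$ for which $\rho^{-H}g\rho^H$ is bounded as $\rho\to0$. We have $G=PK$ and $(R_j+z-a_j)(R_j-z+a_j)=\rho^2$. Hence, along the rod, the maps chosen at its two ends have the form $F\rho^{2H}F\T$, with $F$ a smooth $P$-valued function of $(\rho^2,z)$. Interpolate between them through maps of this form on a thin strip along the rest of the rod. On the strip, $\beta_z$, $\beta_\rho/\rho$ and $\dv\beta$ are bounded. By \eqref{tension}, so are $\rho|dm|$ and $\tau(m)$. Extend $m$ smoothly over the remaining compact part of $\HP$ and apply Lemma \ref{lem:model}.

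For uniqueness, let $f$ be the distance between two solutions. It extends subharmonically across the rods. Near $a_j$ tameness gives $f\le C(1+|\log\rho|)$. The mean value inequality on balls of radius $R_j/2$ improves this to $f\le C(1+|\log R_j|)$. By the maximum principle, $f\le\ep(1+\sum_j R_j^{-1})$ for every $\ep>0$.
\end{proof}

\section{Vesture for an Arbitrary Target}

\subsection{The Lax system and its monodromy}
Taking linear combinations, the Lax system of \cite{BZ,BT} can be written as
\begin{equation}\label{lax}
\begin{aligned}
L_1\Psi&=A_1\Psi,& L_1&=\rho\p_z-\la\p_\rho,& A_1&=\rho\,q_zq^{-1},\\
L_2\Psi&=A_2\Psi,& L_2&=\rho\p_\rho+\la\p_z+2\la\p_\la,\quad& A_2&=\rho\,q_\rho q^{-1}.
\end{aligned}
\end{equation}
A \emph{solution} is understood to be invertible, real-analytic, and holomorphic in $\la$. Since $[L_2,L_1]=L_1$, the compatibility condition is $L_2A_1-L_1A_2+[A_1,A_2]=A_1$. Its constant term in $\la$ is an identity, and its linear term is \eqref{hm}. Both vector fields annihilate
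\[
w=z+\frac{\rho^2}{2\la}-\frac\la2,
\]
which is a submersion $\HP\times\PP\to\PP$. When $\rho$ and $z$ are made complex, $L_1$ and $L_2$ are everywhere independent (divide by $\la$ near $\la=\infty$). So if $q$ is harmonic, the Frobenius theorem gives a $\GC$-valued solution near every point. Any two solutions differ locally by right multiplication by a holomorphic function of $w$.

For fixed $x$, the map $\la\mapsto w$ is a double cover, branched over $\zeta$ and $\bar\zeta$, with deck transformation $\hat\la=-\rho^2/\la$. We write $\hat f(\la)=f(\hat\la)$, and we call $f$ \emph{real} if $\overline{f(\bar\la)}=f(\la)$. A convenient second coordinate is
\[
s=\frac{\rho+i\la}{\rho-i\la},\qquad s^2=\frac{w-\bar\zeta}{w-\zeta},\qquad\hat s=-s .
\]
Real $\la$ corresponds to $|s|=1$. Along a level set of $w$, the system \eqref{lax} is the flat connection
\begin{equation}\label{leaf}
d\Psi=\tfrac12\big(dq+s\,q_\zeta\,d\zeta+s^{-1}q_{\bar\zeta}\,d\bar\zeta\big)q^{-1}\Psi .
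\end{equation}
Thus a solution is constant on $\la=\infty$, and equals $q$ times a constant on $\la=0$. It also follows from \eqref{leaf} that if $\Psi$ is a solution, then so are $\overline{\Psi(\bar\la)}$ and $q\hat\Psi\iT$.

Let $q$ be harmonic on a simply connected domain $\cU\subset\HP$. Let $\cU^*$ be the mirror image of $\cU$ in the real axis, and fix $x_0\in\cU$. For $w\notin\cU\cup\cU^*$, the level set of $w$ consists of two copies of $\cU$. Let $(x_0,\la_0)$ be the point over $x_0$ in the copy through $(x,\la)$. Let $\cT(x,\la)\in\GC$ be the parallel transport from $(x_0,\la_0)$ to $(x,\la)$. Applying this to relatively compact subdomains of $\cU$, we obtain a real solution $\cT$ near each such level set. It satisfies
\begin{equation}\label{Tsym}
\cT\,q(x_0)\,\hat\cT\T=q,\qquad\cT|_{\la=\infty}=I,\qquad\cT|_{\la=0}=q\,q(x_0)^{-1}.
\end{equation}

\begin{lem}\label{lem:Phi}
On the set $\{x\in\cU,\ w\in\cU\cup\cU^*\}$ there is a real $\GC$-valued solution $\Phi$ with $\Phi\hat\Phi\T=q$. It may be chosen equal to $q(x_0)^{1/2}$ at the two branch points over $x_0$.
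\end{lem}
\begin{proof}
For $w\in\cU$ the level set is the double cover of $\cU$ branched at $\zeta=w$, which is a disc. The horizontal $\GC$-valued frames on these discs form a holomorphic principal bundle over $\cU$, whose local sections are solutions $\Psi$. The matrix $\Psi^{-1}q\hat\Psi\iT$ is a holomorphic function of $w$. Evaluation at the branch point shows that it lies in $\{gg\T:g\in\GC\}\cong\GC/\KC$. Hence the frames for which it equals $I$ form a holomorphic principal $\KC$-bundle. Since $\cU$ is Stein and contractible, this bundle has a global section \cite{Gra}. Normalize the section by a constant in $\KC$, and extend it to $w\in\cU^*$ by reality.
\end{proof}

The \emph{monodromy} $J=\hat\Phi\Phi^{-1}$ is the parallel transport from $(x,\la)$ to $(x,\hat\la)$; compare \cite{Ale,BM,WM}. It is real, equals $I$ at the branch points, and satisfies
\begin{equation}\label{J}
J\hat J=I,\qquad J^{-1}q=\Phi\Phi\T .
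\end{equation}

\subsection{Dressing matrices}
We impose the same normalization and symmetries as \cite{BT}.
\begin{defn}
Let $q_0,q:\cU\to X$. A \emph{dressing matrix} from $q_0$ to $q$ is a $\GC$-valued function $\chi(x,\la)$ with the following properties. It is rational in $\la$, and real-analytic off the level sets of finitely many values $w_j\in\C$, its \emph{poles}. It carries solutions of the Lax system of $q_0$ to solutions of that of $q$. Finally,
\begin{equation}\label{dress}
\chi|_{\la=\infty}=I,\qquad\chi\text{ is real},\qquad\chi\,q_0\,\hat\chi\T=q .
\end{equation}
We then call $q=\chi|_{\la=0}\,q_0$ a \emph{vesture} of $q_0$.
\end{defn}

Instead of prescribing residues, we prescribe $\chi$ at one point. A \emph{datum} is a real rational $\GC$-valued function $g(\la)$ such that $g(\infty)=I$ and $g\,q_0(x_0)\,\hat g\T$ is a constant $o\in X$. Write $\cT_0$ for the parallel transport of $q_0$.

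\begin{thm}\label{thm:alg}
Let $q_0:\cU\to X$ be harmonic, with $\cU$ simply connected. Let $g$ be a datum whose poles lie over points $w_j\notin\cU\cup\cU^*$, and put $E=\cT_0\,g(\la_0)^{-1}$. For $x\in\cU$, seek a rational matrix $\chi$ with $\chi(\infty)=I$ such that
\begin{equation}\label{prob}
\chi E\text{ is holomorphic at the points over the }w_j,\text{ and }\chi\text{ is holomorphic elsewhere.}
\end{equation}
This is a finite linear system. It has a unique solution for all $x$ outside a real-analytic set $Z$ which does not contain $x_0$. On the component of $\cU\setminus Z$ containing $x_0$, the map $q=\chi(0)q_0$ is a harmonic map into $X$, and $\chi$ is a dressing matrix from $q_0$ to $q$.
\end{thm}
\begin{proof}
Consider the row vectors $\psi$ that satisfy \eqref{prob}. The orders of their poles are bounded in terms of $g$. So \eqref{prob} is a finite linear system for their partial fraction coefficients, and it depends real-analytically on $x$. Since $\det E=1$, its solutions are the sections of a vector bundle of rank $n$ and degree zero on $\PP$. By Riemann--Roch they form a space of dimension at least $n$.

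Let $Z$ be the set of $x$ for which some solution $\psi\ne0$ vanishes at $\infty$. It is defined by the vanishing of minors. It does not contain $x_0$, because there $\psi g^{-1}$ has no poles and is constant. Off $Z$, evaluation at $\infty$ is injective on solutions, hence bijective. So $\chi$ exists, is unique, and is real-analytic in $x$. By uniqueness it is real, and $\chi(x_0,\cdot)=g$.

The function $\det\chi$ has no poles, so it equals $1$. Since $E$ is $\GC$-valued, the coset $\chi\,\GC$ extends to a holomorphic map $\PP\to SL(n,\C)/\GC$. This quotient is an affine variety, because $\GC$ is reductive. So the map is constant, and $\chi$ is $\GC$-valued.

By \eqref{Tsym}, $E\,o\,\hat E\T=q_0$. Hence $\chi q_0\hat\chi\T=(\chi E)\,o\,(\hat\chi\hat E)\T$ has no poles, and it equals its value $q$ at $\la=0$. Exchanging $\la$ and $\hat\la$ shows that $q$ is symmetric. It lies in $G$ and equals $o$ at $x_0$. It is therefore positive definite on the component of $x_0$.

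Let $A_i^0$ be the coefficients of \eqref{lax} for $q_0$, and put $A_i=(L_i\chi+\chi A_i^0)\chi^{-1}$. Locally $g(\la_0)$ is a function of $w$, so $L_iE=A_i^0E$. Thus $A_i=L_i(\chi E)(\chi E)^{-1}$ is regular over the $w_j$. It is bounded at $\la=\infty$, because $\chi=I+O(1/\la)$. So $A_i$ is independent of $\la$. Setting $\la=0$ gives $A_1=\rho q_zq^{-1}$ and $A_2=\rho q_\rho q^{-1}$. Hence $\chi$ carries solutions to solutions. In particular the Lax system of $q$ is compatible, and $q$ is harmonic.
\end{proof}

Every dressing matrix with poles outside $\cU\cup\cU^*$ arises in this way: take $g=\chi(x_0,\cdot)$ and observe that $\chi E$ is the parallel transport of $q$. Poles inside $\cU$ can be accommodated by slitting the domain.

\subsection{The vestures of one seed are dense}
To produce data we use unipotent loops, in the spirit of \cite{HKX,Goe}. Let $D\ni x_0$ be a Jordan domain with analytic boundary and with closure in $\HP$. In the sphere over $x_0$, let $\tilde D$ be the preimage of the closure of $D^*$ under $w$. It is a closed topological disc in $\{|s|<1\}$, symmetric about $s=0$. Let $\cG$ be the Banach Lie group of continuous maps $\gamma:\tilde D\to\GC$ that are holomorphic in the interior and satisfy $\gamma\hat\gamma\T=I$ and $\gamma|_{s=0}=I$.

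\begin{lem}\label{lem:runge}
Let $a\in\R$ and $c\in G$. The real rational elements of $\cG$ that have poles only over $w=a$, and take the value $c$ at $\la=\infty$, are dense in $\cG$.
\end{lem}
\begin{proof}
For a root vector $Y$, and for $\sigma=\kappa s$ or $\sigma=\kappa/s$ with $|\kappa|=1$, put
\[
Q(s)=Y-Y\T+\frac{\sigma+\sigma^{-1}}2\,(Y+Y\T)+\frac{\sigma-\sigma^{-1}}{2i}\,[Y,Y\T].
\]
As an element of $\mathfrak{sl}_2$ this has determinant zero, so it is nilpotent. It is real, and $\hat Q=-Q\T$. For a real polynomial $P$ put
\[
f=\frac{(w-\zeta_0)(w-\bar\zeta_0)}{(w-a)^2}\,P\Big(\frac1{w-a}\Big).
\]
This function vanishes to second order at $s=0$ and $s=\infty$. So $\exp(fQ)$ is a real rational element of $\cG$ with poles only over $a$. Its value at $\la=\infty$ is $\exp(P(0)Q(-1))$. These values generate $G$, so it is enough to treat $c=I$.

Let $\mathcal R$ be the closure of the group generated by the elements $\exp(fQ)$ with $P(0)=0$. Let $\mathfrak r$ be the set of $\xi$ with $\exp(\R\xi)\subset\mathcal R$. By the Trotter and commutator formulas, $\mathfrak r$ is a closed real Lie algebra. Let $\mathcal I$ be the \emph{complex} space of even functions on $\tilde D$ that are continuous, holomorphic in the interior, and zero at $s=0$. Apply Mergelyan's theorem in the variable $1/(w-a)$ to the closure of $D\cup D^*$, extending functions from $D^*$ to $D$ by reflection. It shows that the functions $f$ with $P$ real and $P(0)=0$ are dense in $\mathcal I$. Hence $\mathcal IQ\subset\mathfrak r$.

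The complex span of the various $Q$ contains $s^{-1}(Y+Y\T)$ and $s^{-1}[Y,Y\T]$. So $\mathfrak r$ contains $s^{-1}\mathcal I\otimes\fp$. Taking brackets, it contains $\mathcal I\otimes\fk$. These two spaces make up the Lie algebra of $\cG$. Finally, $\cG$ is connected: a Riemann map of $\tilde D$ fixing $0$ is odd, and on the unit disc every $\gamma$ contracts to $I$ by dilation. Therefore $\mathcal R=\cG$.
\end{proof}

\begin{thm}\label{thm:seed}
Let $\cU\subset\HP$ be simply connected, let $q_0,q_1:\cU\to X$ be harmonic, and let $a\in\R$. For every compact $\mathcal C\subset\cU$ there are vestures of $q_0$, defined near $\mathcal C$ and having no pole other than $a$, that converge to $q_1$ uniformly on $\mathcal C$.
\end{thm}
\begin{proof}
We may assume that $\mathcal C$ is connected, that $x_0\in\mathcal C$, and that $q_0(x_0)=I$. Choose $D$ as above with $\mathcal C\subset D\Subset\cU$. Let $\Phi_0,\Phi_1$ be given by Lemma \ref{lem:Phi}, and put $c=q_1(x_0)^{1/2}$. Then $c^{-1}\Phi_1\Phi_0^{-1}(x_0,\cdot)\in\cG$. Approximate this element by Lemma \ref{lem:runge}, with value $c^{-1}$ at $\la=\infty$, and multiply by $c$. We obtain data $g_k$ with $g_k\hat g_k\T=q_1(x_0)$. They converge to $\Phi_1\Phi_0^{-1}(x_0,\cdot)$ uniformly over the closure of $D\cup D^*$.

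For $x\in\mathcal C$, the contour $\Gamma_x=\{w\in\p D\cup\p D^*\}$ cuts the $\la$-sphere into two discs and an annulus containing $0$ and $\infty$. Let $\cT_0,\cT_1$ be the parallel transports within $D$, and define
\[
\chi_k'=\Phi_1\Phi_0^{-1}\ \text{ on the discs},\qquad\chi_k'=\cT_1\,g_k(\la_0)\,\cT_0^{-1}\ \text{ on the annulus}.
\]
On $\Gamma_x$ we have $\cT_i=\Phi_i(x,\la)\Phi_i(x_0,\la_0)^{-1}$. So the multiplicative jump of $\chi_k'$ tends to $I$, uniformly for $x\in\mathcal C$. The jump is analytic and has determinant one. The Cauchy projections on $L^2(\Gamma_x)$ are uniformly bounded, so for large $k$ a Neumann series solves the associated Riemann--Hilbert problem. This gives an invertible, sectionally holomorphic $M_k$ such that $\chi_k=M_k\chi_k'$ has no jump, $M_k(\infty)=I$, and $M_k(0)\to I$ uniformly on $\mathcal C$.

Thus $\chi_k$ is rational, $\chi_k(\infty)=I$, and $\chi_kE=M_k\cT_1$ is holomorphic and invertible over $a$. If a row vector $\psi$ satisfies \eqref{prob}, then $\psi\chi_k^{-1}$ is constant. So $\mathcal C$ misses $Z$, and Theorem \ref{thm:alg} applies near $\mathcal C$. By \eqref{Tsym} and $g_k(0)=q_1(x_0)$, the dressed map is $\chi_k(0)q_0=M_k(0)q_1$.
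\end{proof}

\section{Solitons on the Whole Half-Plane}
In this section $\cU=\HP$. We normalize $q(x_0)=I$ and write $J_0=J(x_0,\cdot)$. By \eqref{J}, $J_0$ is symmetric. It is holomorphic for non-real $\la$.

\begin{defn}
A harmonic map $q:\HP\to X$ is a \emph{soliton} if its Lax system has a \emph{rational solution}, that is, a solution defined off finitely many level sets of $w$ and rational in $\la$.
\end{defn}
A vesture of a constant map that is defined on all of $\HP$ is a soliton, with $\Psi=\chi$.

\begin{lem}\label{lem:ext}
Let $F(\la)$ be a rational matrix with $\det F\not\equiv0$ and $\hat F=J_0F$. Then there is a rational solution which equals $\cT F(\la_0)$ near the real circle in $\la$.
\end{lem}
\begin{proof}
The matrix $C=\Phi(x_0,\cdot)^{-1}F$ satisfies $\hat C=C$, so it is a meromorphic function of non-real $w$. The solutions $\Phi\,C(w)$ and $\cT F(\la_0)$ agree where both are defined. Together they are meromorphic on each $\la$-sphere.
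\end{proof}

\subsection{Regularity along a rod}
Let $y=\rho e^{i\varphi}$ be the complex coordinate transverse to the axis in $\R^3$.

\begin{lem}\label{lem:axis}
If a harmonic map $q$ has a rod of integral slope $H$, then $\tilde q=y^{-H}q\,\bar y^{-H}$ extends across the rod as a real-analytic, positive definite Hermitian matrix.
\end{lem}
\begin{proof}
Equation \eqref{hm} says that
\begin{equation}\label{hym}
\p_z(h_zh^{-1})+4\,\p_{\bar y}(h_yh^{-1})=0
\end{equation}
for $h=q$. Since $y^H$ is single-valued and holomorphic, $\tilde q$ also solves \eqref{hym} for $y\ne0$. By hypothesis $\tilde q^{\pm1}$ are locally bounded. If $z$ is regarded as the real part of a second complex coordinate, \eqref{hym} is the Hermitian Yang--Mills equation on $\C^2$. Donaldson \cite{Don} proved that on a ball this equation has a smooth solution with any smooth positive definite boundary values. Moreover, $\delta(h,h')=\tr(h^{-1}h'+h'^{-1}h)-2n\ge0$ is subharmonic for any two solutions.

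Take a small ball centred on the rod. Let $h_k$ be solutions whose boundary values, together with their inverses, are uniformly bounded, and which agree with $\tilde q$ on the part of the boundary where $|y|\ge1/k$. Comparison with $I$ bounds $h_k^{\pm1}$ uniformly in the ball. So $\delta(h_k,\tilde q)$ is uniformly bounded and extends subharmonically across $y=0$. It is at most a constant times the harmonic measure of $\{|y|\le1/k\}$. Hence the $h_k$ converge locally uniformly in the whole ball, and their limit extends $\tilde q$.

The $h_k$ are therefore locally equicontinuous, and they satisfy $|\Delta h|\le C|\nabla h|^2$. This bounds their gradients, as follows. On a small ball let $M$ be the maximum of $d\,|\nabla h|$, where $d$ is the distance to the boundary. Fix a small $\kappa>0$. If $M>2\kappa$, apply the estimate $|\nabla h|\le C(R^{-1}\osc h+R\sup_{B_R}|\Delta h|)$ at the maximum point, with $R=\kappa d/M$. It gives $1\le C(\kappa^{-1}\osc h+\kappa)$, which is false once the ball is small enough. Schauder estimates now show that the limit is smooth, and it is analytic by \cite{Mor}.
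\end{proof}

\subsection{Rationality of the monodromy}
\begin{lem}\label{lem:rat}
Let $q$ be a tame harmonic map with an integral rod structure.
\begin{enumerate}
\item[(i)] $J_0$ is rational, with poles only over the corners and over $w=\infty$.
\item[(ii)] If the rod structure is even, then $J_0$ is positive definite at all other real $\la$.
\item[(iii)] If $q$ has a limit at infinity, then $J_0$ has no poles over $w=\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $a$ be a point of a rod of slope $H$. By Lemma \ref{lem:axis}, $\tilde q$ is holomorphic near $(0,0,a)$ in the independent variables $(y,\bar y,z)$. By \eqref{hym}, the system
\begin{equation}\label{mono}
(\p_z-2\mu\p_{\bar y})\tilde\Psi=\tilde q_z\tilde q^{-1}\tilde\Psi,\qquad(2\p_y+\mu\p_z)\tilde\Psi=2\tilde q_y\tilde q^{-1}\tilde\Psi
\end{equation}
is compatible. For $|\mu|\le2$ it has a unique holomorphic solution near $(0,0,a)$ with $\tilde\Psi=I$ on $\{y=0,\ z=a\}$. For $|c|=1$ the rotation $y\mapsto cy$ changes $\tilde q$ into $c^{-H}\tilde q\,c^H$. By uniqueness,
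\[
\tilde\Psi(cy,\bar y/c,z,\mu/c)=c^{-H}\,\tilde\Psi(y,\bar y,z,\mu)\,c^H .
\]
So $\Psi=y^H\tilde\Psi\mu^H$ is invariant, and depends only on $\rho$, $z$ and $\la=\mu y$. It solves \eqref{mono} with $q$ in place of $\tilde q$. For invariant functions this system is exactly \eqref{lax}.

We thus have a solution $\Psi$ on $\rho/2<|\la|<2\rho$, for $x$ close to $a$. Near each branch point $\Psi=\Phi\,C(w)$, and so $J=\hat\Psi\Psi^{-1}$ there. By analytic continuation this holds on both halves of the annulus. Take $x=(\rho,a)$. Then $J(x,\cdot)$ extends holomorphically across the two points $\la=\pm\rho$ lying over $a$. By \eqref{J}, near these points
\begin{equation}\label{congr}
J^{-1}q=\cT\,J_0(\la_0)^{-1}\,\cT\T .
\end{equation}
Hence $J_0$ extends holomorphically over $a$.

Suppose that $H$ is even. Then $J(x,\pm\rho)$ is conjugate to $\tilde\Psi|_{\mu=\mp1}(\tilde\Psi|_{\mu=\pm1})^{-1}$, which tends to $I$ as $\rho\to0$. So for small $\rho$ the real symmetric matrix $J^{-1}q$ is positive definite. With \eqref{congr} this proves (ii).

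It remains to examine the isolated singularities of $J_0$. Let $\operatorname{Im}w>0$. Compute $J_0$ by transport along the hyperbolic geodesic from $\zeta_0$ to $w$, and back on the other sheet. The term $\frac12dq\,q^{-1}$ in \eqref{leaf} preserves the norm $v^*q^{-1}v$. Also $|s|^2=\coth\frac12d_h(\zeta,w)\ge1$. Therefore, by tameness,
\begin{equation}\label{growth}
\log\|J_0\|\le C\int_{\zeta_0}^w|s|\,|dq|\le C\big(1+d_h(\zeta_0,w)\big).
\end{equation}
Together with reality, this gives $\log\|J_0\|\le C(1+|\log||s|-1||)$ on both sides of the unit circle, where $s$ is now the coordinate over $x_0$. Let $s_1$ be a singular point. The mean value inequality for $\log\|J_0\|$ on discs of radius $|s-s_1|/2$ gives $\|J_0\|\le C|s-s_1|^{-C}$. So $s_1$ is at worst a pole, which proves (i).

If $q\to o$ at infinity, the maximum principle gives $d(q,o)\le C/|x|$ for large $|x|$. By (H3), $|dq|\le C/\rho^2$ on the ray $z=z_0$, $\rho\ge\rho_0$. The integral in \eqref{growth} therefore stays bounded as $w\to\infty$ along this ray. This proves (iii).
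\end{proof}

\subsection{Characterization of solitons}
\begin{thm}\label{thm:sol}
For a harmonic map $q:\HP\to X$ the following are equivalent.
\begin{enumerate}
\item[(a)] $q$ is a soliton.
\item[(b)] The entries of $q$ are rational functions of $\rho^2$, $z$ and finitely many distances $R_j=|\zeta-a_j|$ to points $a_j$ of the axis.
\item[(c)] $q$ is tame and has an integral rod structure.
\end{enumerate}
In (b) one may take the $a_j$ to be the corners.
\end{thm}
\begin{proof}
(c)$\Rightarrow$(a). By Lemma \ref{lem:rat}, $F=I+\hat J_0$ is rational. It satisfies $\hat F=J_0F$ and equals $2I$ at the branch points. Apply Lemma \ref{lem:ext}.

(a)$\Rightarrow$(b). Locally a rational solution has the form $\Psi=\Psi'C(w)$, with $\Psi'$ a regular solution and $C$ meromorphic. Up to holomorphic invertible factors on the left, the germ of $C$ at $w_0$ is constant on each component of the level set $w=w_0$. For finite $w_0$, row reduction allows us to take $C$ triangular, with Laurent polynomials in $w-w_0$ as entries and powers of $w-w_0$ on the diagonal. Replacing $\Psi$ by $\Psi C^{-1}$ then removes the singularity on that component, and creates none over any other finite value of $w$.

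Non-real level sets are connected. So we may assume that $\Psi$ is singular only over finitely many real points $a_j$ and over $\infty$. In the situation of (c) only the corners need remain: elsewhere $J_0$ is regular, and the relation $\hat\Psi=J_0\Psi$ at $x_0$ shows that both components are corrected at once.

The singular points are now $\la=z-a_j\pm R_j$, $\la=0$ and $\la=\infty$. Each carries a germ $C$ that does not depend on $x$. Suppose that $\psi$ is a rational row vector, that $\psi\,C(w)^{-1}$ is holomorphic at each singular point, and that $\psi$ is holomorphic elsewhere. Then $\psi\Psi^{-1}$ is constant in $\la$. So $\Psi$ is determined by these conditions together with the value of $\Psi C^{-1}$ at $\la=\infty$, and that value is independent of $x$. This is a uniquely solvable finite linear system over the field $\mathbb F=\C(\rho^2,z,R_1,R_2,\dots)$. Hence $\Psi$ has entries in $\mathbb F(\la)$. The value of $\Psi C^{-1}$ at $\la=0$ is $q$ times an invertible constant, so $q$ has entries in $\mathbb F$.

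(b)$\Rightarrow$(c). The map $q$ is semialgebraic. A semialgebraic function of one variable $R$ that does not vanish for large $R$ is asymptotic to a multiple of a rational power of $R$ \cite{BCR}. Apply this to the maximum of $\|q\|$ on $\{\cosh d_h(x,x_0)\le R\}$. We get $d(q,I)\le C(1+d_h(x,x_0))$. By (H3), the maximum of $\rho|dq|$ on the same set is $O(\log R)$. It is also semialgebraic in $R$, and hence bounded. So $q$ is tame.

Near all but finitely many points of the axis, a given element of $\mathbb F$ is an integer power of $\rho^2$ times an analytic function of $(\rho^2,z)$. Let $a$ be a point at which this holds for the entries of $q$ and for
\[
f_1=\rho^2|q_\rho|^2,\qquad f_2=\rho^2|q_z|^2,\qquad f_3=\rho\langle q_\rho,q_z\rangle .
\]
By tameness these three functions are $O(1/\rho)$, so they are analytic in $(\rho^2,z)$ near $a$. The inner product of the harmonic map equation with $2\rho^3q_\rho$ reads
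\[
\rho\,\p_\rho(f_1-f_2)+2\rho^2\p_zf_3=-2f_2 .
\]
The left side vanishes at $\rho=0$. Thus $f_2=O(\rho^2)$, and $|q_z|$ is bounded near $a$. It therefore suffices to find an integral $H\in\fp$ such that $d(q(\rho,a),\rho^{2H})$ is bounded as $\rho\to0$.

For $0\ne v\in\R^n$ we have $v\T q(\rho,a)v\sim c\rho^{2k(v)}$, with $c>0$ and $k(v)\in\mathbb Z$. The sets $V_j=\{k\ge j\}\cup\{0\}$ are subspaces. Let $H$ act by $j$ on $V_j\cap V_{j+1}^\perp$. Then $\rho^{-H}q\rho^{-H}$ is bounded, and so it is analytic in $\rho$ at $0$. Call its limit $S\ge0$. Tameness gives $-Cq\le\rho q_\rho\le Cq$, and in the limit
\[
-CS\le HS+SH\le CS .
\]
Hence $HS+SH$ annihilates $\ker S$, and so $\ker S$ is $H$-invariant. But every eigenvector $v$ of $H$ has $v\T Sv>0$ by construction. So $S>0$, and $d(q,\rho^{2H})$ is bounded. Finally, the distance from $\rho^{2H}$ to $X$ is convex in $\log\rho$, bounded for $\rho\le1$, and zero at $\rho=1$. It therefore vanishes for $\rho\le1$, and $H\in\fp$.
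\end{proof}

Combining this with Proposition \ref{prop:rods} gives a classification.
\begin{cor}\label{cor:bij}
Every integral rod structure is realized by a soliton. The solitons that tend to a given point of $X$ at infinity correspond bijectively to the integral step functions $\R\to\fp$ of compact support.
\end{cor}

\subsection{Recovering a dressing matrix}
The rational solution found above need not have the symmetries \eqref{dress}. To obtain them we use Scheiderer's Hasse principle \cite{Sch}, in the following special case: \emph{a torsor under a connected linear algebraic group over $\R(w)$ has a point over $\R(w)$ if it has one over every real closure of $\R(w)$.}

\begin{prop}\label{prop:even}
A soliton with an even rod structure and a limit at infinity is a vesture of a constant map.
\end{prop}
\begin{proof}
Over $x_0$, the field $\R(\la)$ is a quadratic extension of $\R(w)$, with Galois involution $f\mapsto\hat f$. Regard $G$ and $K$ as algebraic groups over $\R$. The equations
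\[
F\hat F\T=I,\qquad\hat F=J_0F,\qquad F\in G(\R(\la)),
\]
define, by restriction of scalars, a variety $\mathcal Y$ over $\R(w)$. The group $K$ acts on it by right multiplication. Since $J_0$ is symmetric and $J_0\hat J_0=I$, over any field containing $\R(\la)$ this variety becomes $\{F\in G:FF\T=J_0^{-1}\}$.

The discriminant $(w-z_0)^2+\rho_0^2$ of the extension is a sum of squares, so every real closure of $\R(w)$ contains $\R(\la)$. By Lemma \ref{lem:rat}(ii), the principal minors of $J_0$ are nonzero sums of squares in $\R(\la)$. So $J_0$ is positive definite over every real closure. Over $\R$, every positive definite element of $G$ is $FF\T$ with $F\in G$. By Tarski's principle \cite{BCR}, the same holds over these real closed fields. Thus $\mathcal Y$ is a torsor under the connected group $K$, with a point over every real closure. It therefore has a point $F$ over $\R(w)$.

By $FF\T=J_0^{-1}$ and Lemma \ref{lem:rat}(iii), $F$ is bounded for real $\la$ near $0$ and $\infty$. So it has no poles there. The rational solution $\Psi$ of Lemma \ref{lem:ext} is real and $\GC$-valued, and $\Psi\hat\Psi\T=q$ by \eqref{Tsym}. With $c=F(\infty)\in G$, the matrix $\chi=\Psi c^{-1}$ is a dressing matrix from the constant $cc\T$ to $q$.
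\end{proof}
This $\chi$ may have extra poles that leave no trace in $q$, like the phantom solitons discussed in \cite{ADN}.

\section{Density of Globally Regular Solitons}
Let $q_*=(\nu_*,t_*)$ be harmonic near the closure of a round disc $D\Subset\HP$. After a translation in $z$ and a dilation, $D=\{r<r_0\}$, where
\[
p=re^{i\theta}=\frac{\zeta-i}{\zeta+i},\qquad\rho=\frac{1-r^2}{|1-p|^2}\ge\frac{1-r}2 .
\]
Unmarked integrals are taken in $\R^3$. Thus
\[
\int|df|^2=2\pi\iint\big(|f_r|^2+r^{-2}|f_\theta|^2\big)\,\rho\,r\,dr\,d\theta ,
\]
and the measure $\rho\,r\,dr\,d\theta$ is finite. Put $L(r)=1-\log(1-r)\ge1$. Let $\mathcal H\subset L^6$ be the completion of $C_c^\infty(\R^3,\fa)$ in the Dirichlet norm. Let $v_*\in\mathcal H$ be the Newtonian potential with
\begin{equation}\label{vstar}
\Delta v_*=\mathbf 1_D\,\Delta t_* .
\end{equation}
Then $h=t_*-v_*$ is harmonic in $D$ and $C^1$ up to the boundary.

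\subsection{Insulating and conducting sectors}
Let $\Lambda\subset\fa$ be the set of elements whose eigenvalues are even integers. It is a lattice of full rank, since it contains the elements $2[Y,Y\T]$. The \emph{potential} of a density $B$ on the axis is the harmonic function
\[
u=-\frac12\int_\R\frac{B(a)\,da}{|\zeta-a|}.
\]
Near a point where $B$ is locally constant, $u=B\log\rho+O(1)$.

\begin{lem}\label{lem:back}
There is a constant $C_0$ with the following property. For every small $\ep>0$ there are an integer $\ell\ge1/\ep$ and a compactly supported step function $B:\R\to\Lambda$ whose potential $u$ satisfies, for all positive roots $\al$ and with $S_\pm=\{\pm\sin\ell\theta\ge\frac12\}$,
\begin{enumerate}
\item[(i)] $|u-h|\le\ep$ for $r\le r_0-\ep$;
\item[(ii)] $\pm\al(u)\ge-C_0$ on $S_\pm$;
\item[(iii)] $\pm\al(u)\ge L/\ep$ on $S_\pm\cap\{r\ge r_0+\ep\}$.
\end{enumerate}
\end{lem}
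\begin{proof}
For $j\ge0$, the $j$th Fourier coefficient of $|1-re^{i\phi}|^{-1}$ is $b_j(r)=\sum_mc_mc_{m+j}r^{2m+j}$, where $c_m=4^{-m}\binom{2m}m$ is comparable to $(m+1)^{-1/2}$. Hence
\begin{equation}\label{laplace}
C^{-1}(j+1)^{-1/2}r^jL\le b_j\le Cr^jL .
\end{equation}
If $e^{i\phi}$ is the image of the axis point $a$, then
\[
\frac{|da|}{|\zeta-a|}=\frac{|1-p|}{|1-e^{i\phi}|}\,\frac{|d\phi|}{|p-e^{i\phi}|}.
\]
So $|1-p|\,b_j(r)\cos j\theta$ and $|1-p|\,b_j(r)\sin j\theta$ are potentials of continuous densities that are $O(1/|a|)$. Approximate $h/|1-p|$ on $\p D$ by a trigonometric polynomial. By the maximum principle, we obtain a finite combination $h'$ of these potentials with $|h'-h|\le\ep/3$ on $D$. Note that $h'=O(L)$. Choose $0<\delta\le\ep$ such that $|h'|\le\sup_D|h|+1$ for $r\le r_0+\delta$.

Fix $W\in\fa$ with $\al(W)\ge1$ for all $\al$, and put
\[
u'=h'+f\,W,\qquad f=r_0^{-\ell}\,|1-p|\,b_\ell(r)\sin\ell\theta .
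\]
By \eqref{laplace}, $|f|\le C(r/r_0)^\ell L$. On $S_\pm$ we have $|1-p|\ge c/\ell$, and so $\pm f\ge c\,\ell^{-2}(r/r_0)^\ell L$. Given any $M$, we can therefore fix $\ell\ge1/\ep$ so large that
\[
|u'-h|\le\tfrac23\ep\ \text{ for }r\le r_0-\ep,\qquad\pm\al(u')\ge ML\ \text{ on }S_\pm\cap\{r\ge r_0+\delta\}.
\]
Also $\pm\al(u')\ge\pm\al(h')$ on all of $S_\pm$. It now suffices to find $B$ such that $|u-u'|\le\ep/3$ for $r\le r_0+\delta$ and $|u-u'|\le C_1L$ on $S_\pm$, with $C_1$ depending only on $\Lambda$. One then takes $M=1/\ep+C_1\max|\al|$.

These regions are bounded in $\R^3$. So we may first cut off the density $B'$ of $u'$ outside a large interval, with an error as small as we please. Divide that interval into short pieces. On each piece, write the mean of $B'$ as a convex combination of the vertices of a cell of $\Lambda$ containing it. Let $B$ take these vertices as values, on subintervals of the corresponding lengths. Then $|B-B'|$ is bounded in terms of $\Lambda$, and the primitive of $B-B'$ is bounded by an arbitrarily small $\eta$. Integration by parts bounds the potential of $B-B'$ by $C\eta/\rho$. Treating $|a-z|\le1$ separately, we can also bound it by $C\log(2+1/\rho)+C\eta$. These two bounds give the claim.
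\end{proof}

By \eqref{iwa}, changes of $\nu$ outside $D$ now cost almost nothing in $S_+$ and are very expensive in $S_-$.

\subsection{The approximating solitons}
The set $S_+$ occupies one third of each period of $\sin\ell\theta$. So there is a smooth circle map $\vartheta$ of degree one with $0\le\vartheta'\le4$ and $|\vartheta-\theta|\le2\pi/\ell$, whose derivative is supported in the interior of $S_+$. Let $\kappa(r)$ be $0$ for $r\le r_0-2\ep$, $1$ for $r\ge r_0-\ep$, and linear in between. Define
\[
\tilde\nu(r,\theta)=\nu_*\big(\min(r,r_0-\ep),\ \theta+\kappa(r)(\vartheta(\theta)-\theta)\big).
\]
As a function of $p$ this is Lipschitz, uniformly in $\ep$. For $r\ge r_0-\ep$ it depends only on $\theta$, and it is locally constant outside $S_+$.

Let $m$ be a smooth map equal to $(\tilde\nu,u)$ for $r\ge r_0$. We apply \eqref{tension} in that region, with $\ep$ fixed. We have $|du|=O(1/\rho)$, and $\beta=0$ outside the bounded set $S_+$. On $S_+$, (iii) gives $\beta=O(\rho^{1/\ep})$ and $\dv\beta=O(\rho^{1/\ep-1})$. So $m$ satisfies the hypotheses of Lemma \ref{lem:model}, and it has a limit at infinity.

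Moreover, $m$ has an even rod structure with corners at the jumps of $B$. Indeed, where $\tilde\nu$ is locally constant the slope is conjugate to $B$. In $S_+$, (iii) forces $\al(B)<0$ for all $\al$, so that $\rho^{-B}\tilde\nu\rho^B$ is bounded and the slope is $B$.

Let $q^\ep$ be the harmonic map given by Lemma \ref{lem:model}. It is tame, and it has the same rod structure and the same limit as $m$. By Theorem \ref{thm:sol} and Proposition \ref{prop:even}, it is a vesture of a constant map on all of $\HP$.

\begin{prop}\label{prop:conv}
Along a sequence $\ep\to0$, the maps $q^\ep$ converge to $q_*$ locally uniformly in $D$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:model} we can choose $r_\ep\in(1-\ep,1)$ such that the harmonic map $q_\ep$ on $\{r\le r_\ep\}$ with the boundary values of $m$ is within $\ep$ of $q^\ep$ on $D$. It suffices to prove the claim for $q_\ep$. Write $q_\ep=(\nu_\ep,u+v_\ep)$, and extend $v_\ep$ by zero to an element of $\mathcal H$.

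\emph{Step 1: an upper bound.} Since $u$ is harmonic, (H1) shows that $(\nu_\ep,v_\ep)$ minimizes
\[
\mathcal F_\ep(\nu,v)=\int_{r\le r_\ep}|dv|^2+\cE(\nu,u+v)
\]
among pairs with boundary values $(\tilde\nu,0)$. The axis has zero capacity. So there are cutoff functions $0\le\phi_\ep\le1$, supported in $\{r<r_\ep\}$ and equal to $1$ on $D$, with $\phi_\ep v_*\to v_*$ in $\mathcal H$. By (i) and (ii), $\cE(\tilde\nu,u+\phi_\ep v_*)$ is at most a fixed multiple of the integrable function $|dp|^2$. By (i) and (iii) it converges almost everywhere to $\mathbf 1_D\,\cE(q_*)$. Hence
\begin{equation}\label{upper}
\limsup_{\ep\to0}\mathcal F_\ep(\nu_\ep,v_\ep)\le\int|dv_*|^2+\int_D\cE(q_*).
\end{equation}

\emph{Step 2: conduction along rays.} Put
\[
I_\ep(\theta)=|v_\ep(r_0,\theta)|^2+\int_{r_0/2}^{r_\ep}\Big(|\p_rv_\ep|^2+\sum_\al e^{-2\al(u+v_\ep)}|(\nu_\ep^{-1}\p_r\nu_\ep)_\al|^2\Big)(1-r)\,dr .
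\]
By \eqref{upper} and the trace inequality, $\int I_\ep\,d\theta\le C$. So $\{I_\ep>M\}$ has measure at most $C/M$.

Consider a ray in $S_-$ with $I_\ep\le M$. By Cauchy--Schwarz, $|v_\ep|\le C\sqrt{ML}$ on it for $r\ge r_0/2$. For $r_0/2\le r_1<r_0$, Cauchy--Schwarz together with (ii) and (iii) gives
\[
\Big(\int_{r_1}^{r_\ep}|(\nu_\ep^{-1}\p_r\nu_\ep)_\al|\,dr\Big)^2\le M\int_{r_1}^{r_\ep}\frac{e^{2\al(u+v_\ep)}}{1-r}\,dr\le C_M(r_0-r_1+\ep)+M\int_{r_0}^1e^{L+C\sqrt{ML}-2L/\ep}\,dr .
\]
The last integral tends to zero with $\ep$. Also $\nu_\ep(r_\ep,\theta)$ is within $O(\ep)$ of $\nu_*(r_0,\theta)$. Let $d_N$ be the left-invariant Riemannian distance on $N$. Uniformly over such rays, we obtain
\begin{equation}\label{ray}
d_N\big(\nu_\ep(r_1,\theta),\nu_*(r_0,\theta)\big)\le C_M\sqrt{r_0-r_1}+o(1)\qquad(\ep\to0).
\end{equation}

\emph{Step 3: passage to the limit.} By \eqref{upper} and (i), the energy of $q_\ep$ is bounded on compact subsets of $D$. By (H3), so is $|dq_\ep|$. For large $M$ there are rays as in Step 2, and by \eqref{ray} $q_\ep$ is bounded at some point of the circle $r=r_0/2$. So along a sequence, $v_\ep\rightharpoonup v$ in $\mathcal H$, and $q_\ep$ converges in $C^\infty_{\rm loc}(D)$ to a harmonic map $q=(\nu,h+v)$. Put $\sigma=v-v_*$, so that $q=(\nu,t_*+\sigma)$. Lower semicontinuity and \eqref{upper} give
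\begin{equation}\label{lsc}
\int|d\sigma|^2+2\int\langle dv_*,d\sigma\rangle+\int_D\big(\cE(q)-\cE(q_*)\big)\le0 .
\end{equation}
In particular $q$ has finite energy in $D$. So $q(r,\cdot)$ converges in $L^2(d\theta;X)$ as $r\uparrow r_0$.

Fix $M$ and $r_1$. Let $O$ be the set of $\theta$ with $d_N(\nu(r_1,\theta),\nu_*(r_0,\theta))>2C_M\sqrt{r_0-r_1}$. By \eqref{ray}, $O\cap S_-\subset\{I_\ep>M\}$ for small $\ep$. The indicator of $S_-$ converges weakly to $\frac13$, so $|O|\le3C/M$. Thus $\nu(r,\cdot)\to\nu_*(r_0,\cdot)$ in measure. The boundary value of $q$ is therefore $(\nu_*,t_*+\sigma)$. At almost every point of $\p D$, it lies in the same flat $\nu=\nu_*$ as the value of $q_*$.

\emph{Step 4: identification of the limit.} Apply (H1) to the geodesic homotopy from the harmonic map $q_*$ to $q$, on the disc $\{r\le r_1\}$. The first variation at $q_*$ is the boundary integral of $2\langle\p_{\mathbf n}q_*,\exp_{q_*}^{-1}q\rangle$. Letting $r_1\uparrow r_0$ and using Step 3, we get
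\[
\int_D|dq|^2\ge\int_D|dq_*|^2+2\int_{\p D}\langle\p_{\mathbf n}t_*,\sigma\rangle .
\]
By Green's formula and \eqref{vstar}, the last integral equals $\int_D\langle dt_*,d\sigma\rangle-\int\langle dv_*,d\sigma\rangle$. With \eqref{iwa} this yields
\[
\int_D|d\sigma|^2+2\int\langle dv_*,d\sigma\rangle+\int_D\big(\cE(q)-\cE(q_*)\big)\ge0 .
\]
Comparison with \eqref{lsc} shows that $d\sigma=0$ outside $D$. Since $\sigma\in L^6$, it vanishes outside $D$, and so does its trace on $\p D$. Hence the subharmonic function $d(q,q_*)$ tends to zero in $L^2(d\theta)$ as $r\uparrow r_0$. Therefore $q=q_*$.
\end{proof}

Exhausting the domain by round discs and passing to a diagonal sequence, we arrive at our main result.

\begin{thm}\label{thm:main}
Let $X$ be any Riemannian symmetric space of noncompact type. Let $q$ be an axially symmetric harmonic map into $X$, defined on $\HP$ or on a round disc in $\HP$. Then $q$ is a locally uniform limit of harmonic maps $q_k:\HP\to X$, each of which is a vesture of a constant map. Each $q_k$ has an even rod structure and a limit at infinity. Its entries are rational functions of $\rho^2$, $z$ and the distances to its corners.
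\end{thm}

\section{Applications}
\subsection{Black holes and instantons}
By (H3), a harmonic map at bounded distance from a tame map is tame. So Theorem \ref{thm:sol} applies to maps that are known only through an existence theorem.

\begin{cor}
A harmonic map $\HP\to X$ at bounded distance from a tame map with an integral rod structure is a soliton. Its entries are rational in $\rho^2$, $z$ and the distances to the corners.
\end{cor}

For the vacuum and Einstein--Maxwell black hole maps of \cite{Wei}, the slopes have eigenvalues in $\{0,\pm1\}$ on the axis rods and vanish on the horizons. A degenerate horizon is simply a corner, and no condition on conical singularities enters. For a toric instanton with Gram matrix $\mathbf g$, the map $\operatorname{diag}(\mathbf g,\rho^{-2})$ into $SL(3,\R)/SO(3)$ has slopes with eigenvalues $1,0,-1$.

Lemma \ref{lem:axis} also gives the form of a map near a rod of integral slope $H$. Choose the Iwasawa decomposition so that $H\in\fa$ and all $\al(H)\ge0$. The triangular factors of $\tilde q$ are analytic, so $t-H\log\rho$ and $y^{-H}\nu\,y^H$ are analytic. By rotational invariance,
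\[
t-H\log\rho\qquad\text{and}\qquad\rho^{-2\al(H)}(\log\nu)_\al
\]
are analytic functions of $(\rho^2,z)$. For the complex hyperbolic plane this is the analyticity at the axis assumed in the uniqueness theorem of \cite{HKWX}, where a proof of it is announced as forthcoming.

\subsection{Summary \& Outlook}
Vesture requires no hypothesis on the semisimple group, and from any seed it reaches every solution in the limit. The solitons that are regular off the axis are characterized by their rods, and they are already dense. One question remains open here. For a non-constant seed, the approximating maps of Theorem \ref{thm:seed} are defined only near a given compact set. We have not determined which seeds have nontrivial vestures on the whole half-plane.

\end{document}
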